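\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\allowdisplaybreaks

\title{The Optimal Semi-Online Prophet Inequality for Threshold Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In threshold testing, an algorithm compares each of $n$ i.i.d.\ random variables with one adaptively chosen threshold and afterwards selects a variable. Its benchmark is the expected maximum. Hoefer and Schewior obtained a competitive ratio of $0.869-o(1)$, and Harb improved this to $0.89$.

We show that the best possible ratio converges to a constant $\gamma$ with $0.91<\gamma<0.9124$. We characterize $\gamma$ exactly by a variational problem, which can be solved to any precision by linear programming. We also give an efficient $(\gamma-o(1))$-competitive algorithm that uses only quantiles of the distribution. Finally, for independent but non-identical variables tested in an arbitrary order, we obtain a ratio of $3/4$. This answers a question of Hoefer and Schewior.
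\end{abstract}

\section{Introduction}

Suppose a firm has one opening and $n$ applicants, whose abilities $X_1,\dots,X_n$ are independent draws from a known distribution. Every applicant takes one pass-or-fail exam. The firm may adjust the difficulty of each exam to the results so far, and it hires once all exams are over. How close can it get to a prophet who always hires the best applicant?

This is the \emph{threshold testing} problem of Hoefer and Schewior~\cite{HS}. A guarantee $\E[X_\sigma]\ge c\cdot\E[\max_i X_i]$ for the selected index $\sigma$ is a \emph{semi-online prophet inequality} with \emph{competitive ratio} $c$. When all thresholds are fixed in advance, the best ratio for large $n$ is the constant $0.745\ldots$ of the i.i.d.\ prophet inequality~\cite{HK,CFHOV,HS}. The main theorem of~\cite{HS} achieves $0.869-o(1)$ by raising the threshold after each positive test. Harb~\cite{Harb} reached $0.89$ by also lowering thresholds over time. To our knowledge, this is the best previous guarantee.

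In the other direction, it is proved in~\cite{HS} that the ratio stays bounded away from $1$, using an instance whose ratio is numerically about $0.9799$. A footnote in~\cite{Harb} reports that Hoefer and Schewior know of an unpublished instance with ratio about $0.92$. In this paper, we give an asymptotically optimal algorithm and locate its ratio between $0.91$ and $0.9124$.

\subsection{Techniques and Contribution}

We say that a test has \emph{level} $a$ if it is positive with probability $a/n$. A run of an algorithm is summarized by the smallest level $A$ of a positive test. For an asymptotic ratio of $c$, it suffices that
\[
 \E[\min\{1,x/A\}]\ge c\,(1-\e^{-x})\qquad\text{for all }x>0.
\]
Equality holds for all $x$ when $A$ has density $c\,a\e^{-a}$ and is infinite with probability $1-c$. Our first algorithm (Theorem~\ref{thm:alg}) is designed to approximate this law. The level of its first positive test increases with time and accounts for the upper part of the law. All later levels depend on \emph{when} the first positive test occurred, and they fill in the lower part. The algorithm is fully explicit and $0.91$-competitive for all large $n$.

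We then show that the displayed condition loses nothing (Theorem~\ref{thm:opt}). The optimal ratio for $n$ boxes is $\gamma\pm O(\log n/\sqrt n)$, where $\gamma$ is defined through a system of Bellman equations. An algorithm with this ratio is obtained from a linear program that does not depend on the distribution.

To bound $\gamma$ from above (Theorem~\ref{thm:imp}), we construct a distribution whose Bellman equations have an almost tight supersolution in closed form. It consists of a rare jackpot, a continuous part with a square-root quantile function, and eleven positive atoms. The square root is what makes the value of continuing after a positive test explicit. This yields $\gamma<0.9124$. Both numerical bounds reduce to evaluations of elementary expressions, which we tabulate. We do not obtain a closed form for $\gamma$.

Lastly, Hoefer and Schewior ask whether adaptive testing can beat $0.745$ for non-identical distributions. We show that two thresholds give a ratio of $3/4$, for every $n$ and every order (Theorem~\ref{thm:noniid}).

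\subsection{Further Related Work}

Several ingredients of our proofs come from~\cite{HS}: raising the threshold after a success, the analysis by stochastic dominance, the treatment of atoms, and a dynamic program that is optimal for a given discrete distribution. Time-dependent thresholds and the Poisson limit were applied to this problem by Harb~\cite{Harb}. He also treats non-identical distributions in the variant where a box may be tested repeatedly.

Our minimax step follows an idea from the literature on tight prophet inequalities. In particular, Jiang, Ma, and Zhang~\cite{JMZ} use LP duality to turn the search for a worst-case instance into a coverage problem. One-bit messages have also been studied in auctions, by Blumrosen, Nisan, and Segal~\cite{BNS}.

\section{Preliminaries}

Boxes $1,\dots,n$ hold hidden values $X_1,\dots,X_n$, drawn independently from a known distribution $F$ on $\mathbb{R}_{\ge0}$ with finite positive mean. For $i=1,\dots,n$, a possibly randomized algorithm picks a threshold, based on the earlier answers, and learns whether $X_i$ is at least this threshold. It then selects a box $\sigma$. The optimal ratio for $n$ boxes is
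\[
 \gamma_n=\inf_F\ \sup_{\text{algorithms}}\ \frac{\E[X_\sigma]}{\E[\max_iX_i]}.
\]

\subparagraph{Quantile Algorithms.}
Write $X_i=F^{-1}(1-U_i)$ with $U_i$ uniform on $(0,1)$. A test at \emph{level} $a\in[0,n]$ asks whether $nU_i\le a$. For continuous $F$ this is a threshold test. At an atom $t$, it is simulated by a random choice between the tests $X_i\ge t$ and $X_i>t$, as in~\cite[Section~4]{HS}. The latter can be replaced by $X_i\ge t+\delta$ for small $\delta>0$. This causes no loss for finite support and an arbitrarily small loss in general, which we ignore.

Let $A$ be the smallest level of a positive test, with $A=\infty$ if there is none. A \emph{quantile algorithm} chooses its levels without reference to $F$ and selects a box that was positive at level $A$, if one exists. We associate with it the concave nondecreasing function
\[
 f(x)=\E[\min\{1,x/A\}].
\]

\begin{proposition}\label{prop:dom}
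If $f(x)\ge c(1-\e^{-x})$ for all $x>0$, then the algorithm is $c/(1+1/n)$-competitive.
\end{proposition}
\begin{proof}
Fix $t\ge0$ and let $x=n\Pr[X_1>t]$. Given all answers, $nU_\sigma$ is uniform on $(0,A)$ whenever $A<\infty$. Hence $\Pr[X_\sigma>t]\ge f(x)$. From $(1-x/n)^n\ge\e^{-x}(1-x^2/n)$ and $x^2\le\e^x-1$ we get
\[
 \Pr[\max_iX_i>t]=1-(1-x/n)^n\le(1+1/n)(1-\e^{-x}).
\]
Integrating over $t$ proves the claim.
\end{proof}

\subparagraph{Profiles.}
A \emph{profile} is a nonzero, bounded, nonincreasing, left-continuous function $v\colon(0,\infty)\to\mathbb{R}_{\ge0}$ that vanishes beyond some point $L$. For $n\ge L$, it defines the instance $X_i=v(nU_i)$. Let
\[
 m_v(a)=\frac1a\int_0^av(q)\,dq,\qquad m_v(\infty)=0,\qquad P(v)=\int_0^\infty v(q)\e^{-q}\,dq.
\]
On this instance, a threshold $t\in(0,\sup v]$ amounts to a test at the level $b_t$ given by $\{q:v(q)\ge t\}=(0,b_t]$. We call the positive numbers $b_t$ the \emph{levels of $v$}. All other thresholds reveal nothing, and we count them as tests at level $0$, which are never positive. In this way $A$ is defined for every algorithm.

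\begin{proposition}\label{prop:profile}
On the instance defined by $v$, we have $\E[\max_iX_i]\ge P(v)$, and every algorithm satisfies $\E[X_\sigma]\le\E[m_v(A)]+\frac1n\int_0^Lv$.
\end{proposition}
\begin{proof}
The expected maximum is $\int(1-(1-b_t/n)^n)\,dt\ge\int(1-\e^{-b_t})\,dt=P(v)$. Given all answers, a box that was positive at level $b$ has expectation $m_v(b)\le m_v(A)$. Any other box has expectation at most $\E[X_1]=\frac1n\int_0^Lv$.
\end{proof}

\section{Adaptive Testing}

\begin{theorem}\label{thm:alg}
There are a constant $c>0.91$ and an explicit quantile algorithm that is $(c-o(1))$-competitive for threshold testing. The $o(1)$ term does not depend on $F$.
\end{theorem}

\begin{proof}
We use the parameters $t_j$ and $a_j>b_j>d_j$ of Table~\ref{tab:alg}, with $t_0=0$. Block $j$ consists of the boxes $i$ with $t_{j-1}<i/n\le t_j$. The algorithm has three phases.
\begin{enumerate}
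\item Until the first positive test, it tests the boxes of block $j$ at level $a_j$. Let $J$ be the block in which the first positive test occurs.
\item It then tests at level $b_J$ until the second positive test.
\item It tests all remaining boxes at level $d_J$.
\end{enumerate}
Note that the levels in the last two phases depend on $J$ and not on the current block.

\begin{table}[ht]
\centering\small
\begin{tabular}{rcccc|cccc}
\toprule
$j$&$t_j$&$a_j$&$b_j$&$d_j$&$y_j$&$p_{j1}/a_j$&$p_{j2}/b_j$&$p_{j3}/d_j$\\
\midrule
1&0.05&0.764&0.068&0.003&.9625204&.0459096&.0353106&.0011845\\
2&0.10&0.882&0.112&0.003&.9209956&.0424461&.0364427&.0019221\\
3&0.15&1.007&0.158&0.008&.8757716&.0391098&.0368330&.0026092\\
4&0.20&1.132&0.206&0.008&.8275796&.0359171&.0364483&.0031905\\
5&0.25&1.262&0.256&0.015&.7769728&.0328821&.0353715&.0036348\\
6&0.31&1.406&0.311&0.015&.7141159&.0357330&.0403401&.0046994\\
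7&0.37&1.571&0.371&0.025&.6498784&.0320040&.0373043&.0047742\\
8&0.44&1.760&0.434&0.025&.5745489&.0330511&.0392323&.0053100\\
9&0.51&1.980&0.498&0.040&.5001886&.0289053&.0340181&.0046723\\
10&0.59&2.240&0.559&0.040&.4181270&.0284703&.0324095&.0042833\\
11&0.67&2.556&0.617&0.040&.3408032&.0240595&.0254553&.0030469\\
12&0.75&2.931&0.663&0.040&.2695692&.0200342&.0187609&.0018869\\
13&0.83&3.400&0.698&0.040&.2053725&.0162886&.0125746&.0009649\\
14&0.90&3.997&0.882&0.040&.1552498&.0111182&.0064254&.0004038\\
15&0.96&4.809&1.132&0.040&.1163375&.0074644&.0026603&.0001154\\
16&1.00&6.425&1.132&0.040&.0899717&.0040082&.0005412&.0000084\\
\bottomrule
\end{tabular}
\caption{Exact parameters (left) and the resulting quantities, rounded (right).}
\label{tab:alg}
\end{table}

\subparagraph{The Law of $A$.}
Assign time $i/n$ to box $i$ and let $n\to\infty$. The geometric waiting time for a positive test at level $\ell$ converges to an exponential one with rate $\ell$. So the probability of no positive test by time $t_j$ tends to
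\[
 y_j=\exp\Big(-\sum_{k\le j}a_k(t_k-t_{k-1})\Big),\qquad y_0=1.
\]
On block $j$, the time of the first positive test has limiting density $a_jy_{j-1}\e^{-a_j(t-t_{j-1})}$. Define
\[
 I_j(\ell)=\int_{t_{j-1}}^{t_j}a_jy_{j-1}\e^{-a_j(t-t_{j-1})}\e^{-\ell(1-t)}\,dt
 =a_j\,\frac{y_{j-1}\e^{-\ell(1-t_{j-1})}-y_j\e^{-\ell(1-t_j)}}{a_j-\ell}.
\]
Suppose that $J=j$ and that time $s$ remains after the first positive test. Then no further test is positive with probability $\e^{-b_js}$, and exactly one is positive with probability $b_j(\e^{-d_js}-\e^{-b_js})/(b_j-d_j)$. Therefore the probabilities that $J=j$ and $A=a_j$, $b_j$, or $d_j$ tend respectively to
\[
 p_{j1}=I_j(b_j),\qquad p_{j2}=b_j\,\frac{I_j(d_j)-I_j(b_j)}{b_j-d_j},\qquad p_{j3}=y_{j-1}-y_j-p_{j1}-p_{j2}.
\]
These finitely many limits are positive. Hence the function $f$ for $n$ boxes is at least $1-o(1)$ times its limit, uniformly in $x$. From now on, $A$ and $f$ refer to the limiting law. By Proposition~\ref{prop:dom}, it remains to find $c>0.91$ with $f(x)\ge c(1-\e^{-x})$ for all $x>0$.

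\subparagraph{Stochastic Dominance.}
The algorithm uses $34$ distinct levels. For each such level $\ell$, let
\[
 w_\ell=\sum_{\ell\le\ell'<\infty}\frac{\Pr[A=\ell']}{\ell'},\qquad M_\ell=\Pr[A<\ell].
\]
If $\ell$ is the smallest level above $x$, then $f(x)=M_\ell+w_\ell x$. The maximum of $c(1-\e^{-x})-wx$ over $x\in\mathbb{R}$ is $c-w-w\ln(c/w)$. So the desired inequality holds on this piece provided that
\[
 S_\ell(c):=M_\ell-c+w_\ell+w_\ell\ln(c/w_\ell)\ \ge\ 0.
\]
Table~\ref{tab:check} lists $w_\ell$ and $M_\ell$, obtained by summation from Table~\ref{tab:alg}. It shows that $S_\ell(0.91)>0$ for every $\ell>0.003$, which covers $0.003\le x<6.425$. For $x<0.003$ we have $f(x)\ge0.9102\,x\ge0.9102\,(1-\e^{-x})$. For $x\ge6.425$ we have $f(x)=1-y_{16}>0.91002$. These finitely many conditions all hold strictly for $c=0.91$, so they also hold for some $c>0.91$.
\end{proof}

\begin{table}[ht]
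\centering\small
\begin{tabular}{cccc|cccc}
\toprule
$\ell$&$w_\ell$&$M_\ell$&$10^6S_\ell(0.91)$&$\ell$&$w_\ell$&$M_\ell$&$10^6S_\ell(0.91)$\\
\midrule
6.425&.004008&.884276&29&0.663&.478364&.124090&77\\
4.809&.011473&.848379&27&0.617&.503819&.108384&75\\
3.997&.022591&.803940&24&0.559&.536228&.090267&99\\
3.400&.038879&.748559&24&0.498&.570246&.073326&92\\
2.931&.058913&.689839&21&0.434&.609479&.056300&82\\
2.556&.082973&.628343&30&0.371&.646783&.042460&76\\
2.240&.111443&.564569&36&0.311&.687123&.029914&71\\
1.980&.140348&.507337&41&0.256&.722494&.020859&58\\
1.760&.173400&.449167&36&0.206&.758943&.013350&55\\
1.571&.205404&.398889&29&0.158&.795776&.007531&42\\
1.406&.241137&.348648&34&0.112&.832218&.003449&26\\
1.262&.274019&.307151&60&0.068&.867529&.001048&41\\
1.132&.313137&.262869&62&0.040&.882911&.000433&26\\
1.007&.352247&.223485&54&0.025&.892995&.000181&21\\
0.882&.401119&.180381&90&0.015&.901329&.000056&14\\
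0.764&.447028&.145306&92&0.008&.907129&.000009&5\\
0.698&.459603&.136529&78&0.003&.910235&0&--\\
\bottomrule
\end{tabular}
\caption{The linear pieces of $f$. Entries are accurate to one unit in the last place.}
\label{tab:check}
\end{table}

\section{The Optimal Ratio}

We now define the constant $\gamma$. For a finite nonempty set $Q\subset(0,\infty)$, let $\mathcal V(Q)$ be the set of profiles $v=\sum_{x\in Q}\lambda_x\mathbf 1_{(0,x]}$ with all $\lambda_x\ge0$. For a vector $W$ indexed by $Q\cup\{\infty\}$, let
\[
 \Phi(W)_a=\max\big(\{0\}\cup\{b\,(W_b-W_a):b\in Q,\ b<a\}\big).
\]
Since $\Phi$ is Lipschitz, the system $W'(s)=\Phi(W(s))$ with $W_a(0)=m_v(a)$ has a unique solution $W^v$. One should think of $W^v_a(s)$ as the optimal reward when the best positive level so far is $a$ and a fraction $s$ of the boxes remains. We set
\begin{equation}\label{eq:gamma}
 \Gamma(Q)=\inf_{v\in\mathcal V(Q)}\frac{W^v_\infty(1)}{P(v)},\qquad\gamma=\inf_Q\Gamma(Q).
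\end{equation}

\subsection{Testing Algorithms}

\begin{theorem}\label{thm:opt}
We have $|\gamma_n-\gamma|=O(\log n/\sqrt n)$. A quantile algorithm with competitive ratio $\gamma-O(\log n/\sqrt n)$ can be computed in time polynomial in $n$. Moreover, $\gamma$ can be computed to within $\eps$ in time polynomial in $1/\eps$.
\end{theorem}

\begin{proof}
Fix $Q$, let $\delta=\min Q$ and $L=\max Q$, and assume $n\ge L$. For $v\in\mathcal V(Q)$, let $V_n(v)$ be the maximum of $\E[m_v(A)]$ over algorithms with levels in $Q\cup\{0\}$. Let $\Gamma_n(Q)=\inf_{v\in\mathcal V(Q)}V_n(v)/P(v)$.

\subparagraph{Passing to the Limit.}
Backwards induction shows that $V_n(v)$ is the $\infty$-coordinate of the vector obtained by applying the map $W\mapsto W+\Phi(W)/n$ to $m_v$ exactly $n$ times. Each coordinate of this map is a maximum of convex combinations of coordinates of $W$. So the map is nonexpansive in the maximum norm.

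Let $K=\max v$. All coordinates of $W^v$ stay in $[0,K]$, because $\Phi\ge0$ and $\Phi$ vanishes in a largest coordinate. Thus $\|\Phi(W^v(s))\|\le LK$. As $\Phi$ is $2L$-Lipschitz,
\[
 \|W^v(s+1/n)-W^v(s)-\Phi(W^v(s))/n\|\le L^2K/n^2.
\]
Adding up the $n$ errors gives $|V_n(v)-W^v_\infty(1)|\le L^2K/n$. We also have $P(v)\ge K(1-\e^{-\delta})$ and $\int v\le LK$, and all levels of $v$ lie in $Q$. Together with Proposition~\ref{prop:profile}, this yields
\begin{equation}\label{eq:up}
 |\Gamma_n(Q)-\Gamma(Q)|\le\frac{L^2}{n(1-\e^{-\delta})},\qquad
 \gamma_n\le\Gamma_n(Q)+\frac{L}{n(1-\e^{-\delta})}.
\end{equation}
In particular, $\limsup_n\gamma_n\le\gamma$.

\subparagraph{A Linear Program.}
For $v=\sum_x\lambda_x\mathbf 1_{(0,x]}$ we have $\E[m_v(A)]=\sum_x\lambda_xf(x)$ and $P(v)=\sum_x\lambda_x(1-\e^{-x})$. Normalize $P(v)=1$. There are finitely many deterministic algorithms with levels in $Q\cup\{0\}$, so the minimax theorem gives
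\begin{equation}\label{eq:minimax}
 \Gamma_n(Q)=\max\ \min_{x\in Q}\frac{f(x)}{1-\e^{-x}},
\end{equation}
where the maximum ranges over randomized quantile algorithms with these levels.

This is a linear program of size polynomial in $n$ and $|Q|$. Its variable $\pi_{i,a,b}\ge0$ is the probability that the best positive level before box $i$ is $a$ and that box $i$ is tested at level $b$. All mass starts in state $\infty$. A fraction $b/n$ of $\pi_{i,a,b}$ moves to state $\min\{a,b\}$, and the rest stays in state $a$. These conservation constraints are linear, and so is $f(x)$. Conversely, a feasible solution is implemented by choosing $b$ with probability proportional to $\pi_{i,a,b}$.

\subparagraph{Choosing the Grid.}
For $k\ge2$, let $Q_k=\{1/k,2/k,\dots,\lceil\ln k\rceil\}$, and take an optimal algorithm in~\eqref{eq:minimax}. Let $g$ be the piecewise linear interpolant of $1-\e^{-x}$ on $Q_k\cup\{0\}$, continued as a constant. Since $f$ is concave and nondecreasing, $f\ge\Gamma_n(Q_k)\,g$. Below $\lceil\ln k\rceil$, the slope of $g$ at $x$ is at least $\e^{-1/k}\e^{-x}$. Beyond that point, $g\ge1-1/k$. So $g(x)\ge(1-1/k)(1-\e^{-x})$ everywhere. By Proposition~\ref{prop:dom}, the algorithm guarantees the right-hand side of
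\begin{equation}\label{eq:low}
 \gamma_n\ge\frac{1-1/k}{1+1/n}\,\Gamma_n(Q_k).
\end{equation}
Letting $n\to\infty$, we get $(1-1/k)\Gamma(Q_k)\le\min\{\gamma,1\}$. Since $\gamma\le\Gamma(Q_k)$, it follows that $\Gamma(Q_k)=\gamma+O(1/k)$. Then~\eqref{eq:up} gives
\[
 |\Gamma_n(Q_k)-\gamma|=O\Big(\frac1k+\frac{k\log^2k}{n}\Big).
\]
With $k=\lceil\sqrt n/\ln n\rceil$, the first two claims follow from~\eqref{eq:up} and~\eqref{eq:low}. The third follows by solving the program for $n$ polynomial in $1/\eps$. Rounding the coefficients $1-\e^{-x}$ to relative precision $1/n$ does not affect these bounds.
\end{proof}

\subsection{Impossibility}

Theorems~\ref{thm:alg} and~\ref{thm:opt} imply $\gamma>0.91$. The next result shows that the explicit algorithm of Theorem~\ref{thm:alg} is already within $0.0024$ of optimal.

\begin{theorem}\label{thm:imp}
We have $\gamma<0.9124$. In particular, for all large $n$, no algorithm for threshold testing is $0.9124$-competitive.
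\end{theorem}

\begin{proof}
We construct a profile and bound the reward of every algorithm by a potential function.

\subparagraph{The Instance.}
Let $r=9/32$ and $q_0=9/16$. For $0<q\le q_0$, let $z(q)=\frac23\sqrt q-r/q$. Then $z(q)\le z(q_0)=0$. Put $z_0=0$ and define $q_j$ and $z_j$ as follows.
\begin{center}\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccccccc}
\toprule
$j$&1&2&3&4&5&6&7&8&9&10&11\\
\midrule
$q_j$&0.62&0.82&1&1.2&1.45&1.75&2.1&2.5&3&3.6&4.4\\
$z_j$&.0718&.2717&.3928&.4949&.5920&.6798&.7567&.8232&.8862&.9438&1.0034\\
$\nu_j$&.7742&.8914&.9445&1.0054&1.0581&1.1042&1.1412&1.1723&1.2012&1.2318&1.2716\\
\bottomrule
\end{tabular}
\end{center}
The last row shows rounded values of
\[
 \nu_j=\frac{q_jz_j-q_{j-1}z_{j-1}}{q_j-q_{j-1}}.
\]
These numbers increase and lie between $\sqrt{q_0}=0.75$ and $1.31$. So for $0<\eps<q_0$ we obtain a profile
\[
 v(q)=\begin{cases}
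 1.31-\sqrt q+(r/\eps)\mathbf 1_{(0,\eps]}(q)&\text{if }q\le q_0,\\
 1.31-\nu_j&\text{if }q_{j-1}<q\le q_j,\\
 0&\text{if }q>q_{11}.
 \end{cases}
\]
Its set of levels is $D=(0,q_0]\cup\{q_1,\dots,q_{11}\}$. Integration gives $m_v(q)\le1.31-z(q)$ for $q\le q_0$, and $m_v(q_j)=1.31-z_j$. Moreover,
\begin{align*}
 \lim_{\eps\to0}P(v)&=r+\int_0^{q_0}(1.31-\sqrt q)\,\e^{-q}\,dq+\sum_{j=1}^{11}(1.31-\nu_j)(\e^{-q_{j-1}}-\e^{-q_j})\\
 &>0.28125+0.36067+0.15407=0.79599.
\end{align*}
Here we used $\int_0^{q_0}\sqrt q\,\e^{-q}\,dq=\sum_{k\ge0}\frac{(-1)^kq_0^{k+3/2}}{k!\,(k+3/2)}=0.202908\ldots$. Fix $\eps$ such that $P(v)>0.79599$.

\subparagraph{The Potential.}
For $s\in[0,1]$, let
\[
 u_j(s)=\frac{z_j}{\sqrt{1+2sz_j^2/3}},\qquad Y(s)=0.71-0.07s+\frac{0.36}{s+0.6}.
\]
Then $u_j'=-u_j^3/3$, and $Y$ decreases from $1.31$ to $0.865$. For $a\in D\cup\{\infty\}$, define
\[
 W_a(s)=1.31+rs-\begin{cases}z(a)&\text{if }a\le q_0,\\ u_j(s)&\text{if }a=q_j,\ j\ge1,\\ Y(s)&\text{if }a=\infty.\end{cases}
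\]
These functions are increasing, have uniformly bounded second derivatives, and satisfy $W_a(0)\ge m_v(a)$. We claim that
\begin{equation}\label{eq:super}
 b\,(W_b(s)-W_a(s))\le W_a'(s)\qquad\text{for all }s\in[0,1]\text{ and }b\in D\text{ with }b<a.
\end{equation}

The claim implies the theorem. Consider any algorithm, and let $A_i$ be the smallest positive level among the first $i$ tests. Let $s=1-i/n$, and condition on a history with $A_{i-1}=a$. A test at level $b<a$ changes the state to $b$ with probability $b/n$, and other tests leave it unchanged. By~\eqref{eq:super}, the conditional expectation of $W_{A_i}(s)$ is at most
\[
 W_a(s)+W_a'(s)/n\le W_a(s+1/n)+O(1/n^2).
\]
Summing over $i$, we obtain $\E[m_v(A)]\le W_\infty(1)+O(1/n)=0.72625+O(1/n)$. By Proposition~\ref{prop:profile} and Theorem~\ref{thm:opt},
\[
 \gamma\le0.72625/0.79599<0.9124.
\]
It remains to prove~\eqref{eq:super}. We distinguish three cases.

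\subparagraph{Case 1: $a\le q_0$.}
Here $b\,(z(a)-z(b))\le-b\,z(b)\le r=W_a'$.

\subparagraph{Case 2: $a=q_k$ with $k\ge1$.}
Write $u=u_k(s)$, so that $W_a'=r+u^3/3$. We use Young's inequality $bu\le\frac23b^{3/2}+u^3/3$. For $b\le q_0$, it directly gives
\[
 b\,(u-z(b))=r+bu-\tfrac23b^{3/2}\le r+u^3/3.
\]
For $b=q_j$ with $1\le j<k$, we have to show
\begin{equation}\label{eq:second}
 q_j(u-u_j(s))\le r+u^3/3.
\end{equation}

For $j\in\{1,2\}$, it suffices by Young's inequality that $r+q_ju_j(1)\ge\frac23q_j^{3/2}$. We have $u_1(1)>0.07167$ and $u_2(1)>0.2652$. So the left-hand sides exceed $0.3256$ and $0.498$, while the right-hand sides are below $0.3255$ and $0.496$.

For $j=3$, we have $q_3=1$ and $u_3(s)\ge z_3-sz_3^3/3\ge z_3-0.021s$. Also $r+z_3-2/3>0.0073$ and $u^3/3-u+2/3=(1-u)^2(2+u)/3$. Hence the slack in~\eqref{eq:second} is at least
\[
 0.0073-0.021s+\tfrac23(1-u)^2.
\]
This is positive for $s\le1/3$. For $s\ge1/3$, convexity of $u_{11}$ gives $u\le u_{11}(s)\le1.0034-0.22s\le1-0.2s$. The slack is then at least $0.0073-0.021s+0.026s^2$, and this quadratic has negative discriminant.

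For $j\ge4$, we use induction. The map $\varphi(y)=y/\sqrt{1+2sy^2/3}$ is concave and increasing for $y\ge0$, and $\nu_j\ge\nu_4>z_{11}\ge z_k$. Since $q_jz_j=q_{j-1}z_{j-1}+(q_j-q_{j-1})\nu_j$, we get
\[
 q_ju_j\ge q_{j-1}u_{j-1}+(q_j-q_{j-1})\varphi(\nu_j)\ge q_{j-1}u_{j-1}+(q_j-q_{j-1})u.
\]
Thus $q_j(u-u_j)\le q_{j-1}(u-u_{j-1})$, which completes the induction.

\subparagraph{Case 3: $a=\infty$.}
For $b=q_j$ with $j\ge1$, inequality~\eqref{eq:super} is equivalent to
\begin{equation}\label{eq:first}
 u_j(s)\ge T_j(s):=Y(s)-\frac{r-Y'(s)}{q_j}.
\end{equation}
These eleven inequalities in the single variable $s$ are verified in Appendix~\ref{app}. For $b\le q_0$, the expression $b\,(Y-z(b))=r+bY-\frac23b^{3/2}$ increases in $b$, because $Y>\sqrt{q_0}$. So it is at most $q_0Y$. Finally, $q_1u_1\le q_1z_1=(q_1-q_0)\nu_1\le(q_1-q_0)Y$. Hence $q_0Y\le q_1(Y-u_1)\le W_\infty'$, by~\eqref{eq:first} for $j=1$.
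\end{proof}

\section{Non-Identical Boxes}

In this section, the values are independent with known continuous distribution functions $F_1,\dots,F_n$. The boxes must be tested in a prescribed order. We apply the two-threshold rule of~\cite{HS} to the quartiles of the maximum.

\begin{theorem}\label{thm:noniid}
For every $n$ and every order of the boxes, there is a $3/4$-competitive algorithm for threshold testing with independent continuous distributions.
\end{theorem}

\begin{proof}
Let $G=\prod_iF_i$, and choose $\tau_1<\tau_2$ with $G(\tau_1)=1/4$ and $G(\tau_2)=3/4$. The algorithm tests for $\tau_1$ until the first positive test, and for $\tau_2$ afterwards. It selects the last positive box, if there is one. If $\max_iX_i\ge\tau_1$, then clearly $X_\sigma\ge\tau_1$. If $\max_iX_i\ge\tau_2$, then $X_\sigma\ge\tau_2$: either some test for $\tau_2$ is positive, or the maximum is in the only positive box.

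We show that $\Pr[X_\sigma\ge t]\ge\frac34(1-G(t))$ for all $t$, which implies the theorem. For $t\le\tau_1$, the probability is at least $3/4$. For larger $t$, we use that $\alpha+\beta-y\ge\alpha\beta/y$ whenever $0<\alpha\le y\le\beta$.

Let $\tau_1<t\le\tau_2$. We have $X_\sigma\ge t$ if the maximum is at least $\tau_2$. The same holds if all values lie in $[0,\tau_1)\cup[t,\tau_2)$ and not all are below $\tau_1$. These two events are disjoint, so
\[
 \Pr[X_\sigma\ge t]\ge\frac14+\prod_i\big(F_i(\tau_1)+F_i(\tau_2)-F_i(t)\big)-\frac14\ge\frac{3}{16\,G(t)}\ge\frac34(1-G(t)).
\]

Let $t>\tau_2$. We have $X_\sigma\ge t$ if the maximum is at least $\tau_2$ and no value lies in $[\tau_2,t)$. Hence
\[
 \Pr[X_\sigma\ge t]\ge\prod_i\big(F_i(\tau_2)+1-F_i(t)\big)-\frac34\ge\frac{3}{4\,G(t)}-\frac34\ge\frac34(1-G(t)).\qedhere
\]
\end{proof}

\section{Conclusion}

The optimal asymptotic ratio for i.i.d.\ threshold testing is the constant $\gamma$ in~\eqref{eq:gamma}. It lies strictly between $0.91$ and $0.9124$, and it is attained by an efficient algorithm that accesses the distribution only through quantiles.

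Some questions remain open. Further digits of $\gamma$ can be computed with Theorem~\ref{thm:opt}, but we do not know whether $\gamma$ solves a simple scalar equation, as the constant $0.745\ldots$ does. We also do not know whether $\gamma_n\ge\gamma$ for every $n$. For non-identical boxes, the optimal ratio lies between $3/4$ and $\gamma$. Does it equal $\gamma$ when the algorithm may choose the order of the tests?

\appendix

\section{Missing Proofs}\label{app}

\subsection{Proof of Inequality~\eqref{eq:first}}

With $\tau=s+0.6\in[0.6,1.6]$, we have
\[
 T_j(s)=0.752-\frac{0.35125}{q_j}-0.07\tau+\frac{0.36}{\tau}-\frac{0.36}{q_j\tau^2}.
\]

\subparagraph{The First Two Atoms.}
For $j\le2$, we have $\tau^3T_j'=0.72/q_j-0.36\tau-0.07\tau^3>0.878-0.576-0.287>0$. So $T_j$ increases while $u_j$ decreases, and it suffices to check $s=1$. Indeed,
\[
 T_1(1)<0.07166<u_1(1),\qquad T_2(1)<0.2652<u_2(1).
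\]

\subparagraph{The Remaining Atoms.}
For $j\ge3$, take $\rho$ and $s_0$ from Table~\ref{tab:quartic}, and let $\eta=\frac32(\rho^2+z_j^{-2})$. By the AM--GM inequality,
\[
 \frac1{u_j(s)}=\sqrt{z_j^{-2}+2s/3}\le\frac{\rho^2+z_j^{-2}+2s/3}{2\rho}=\frac{s+\eta}{3\rho}.
\]
It therefore suffices to show $3\rho/(s+\eta)\ge T_j(s)$. After multiplication by $\tau^2(s+\eta)$, this says that the quartic
\[
 R_j(s)=3\rho\tau^2+(s+\eta)\Big(0.07\tau^3-\Big(0.752-\frac{0.35125}{q_j}\Big)\tau^2-0.36\tau+\frac{0.36}{q_j}\Big)
\]
is nonnegative on $[0,1]$. Expand it in $\theta=s-s_0$ as
\[
 R_j=\beta_0+\beta_1\theta+\theta^2\,(\beta_2+\beta_3\theta+0.07\theta^2).
\]
The table lists the coefficients, together with a lower bound $\kappa$ on the last bracket for $-s_0\le\theta\le1-s_0$. For $j\le10$, already $\beta_2+\beta_3\theta\ge\kappa$ holds at both ends of this interval. For $j=11$, the bracket decreases on the interval and exceeds $0.005$ at its right end. In every row $\beta_1^2<4\kappa\beta_0$, so $R_j\ge\beta_0+\beta_1\theta+\kappa\theta^2>0$.\qed

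\begin{table}[ht]
\centering\small
\begin{tabular}{rll|rrrr|l}
\toprule
$j$&$\rho$&$s_0$&$\beta_0$&$\beta_1$&$\beta_2$&$\beta_3$&$\kappa$\\
\midrule
3&2.66&0.91&0.00198&$0.0553$&5.1114&$1.4035$&3.8\\
4&2.15&0.8&0.00163&$0.0413$&2.9250&$0.8048$&2.2\\
5&1.82&0.7&0.00077&$0.0322$&1.7741&$0.4596$&1.4\\
6&1.60&0.6&0.00106&$0.0091$&1.1190&$0.2387$&0.9\\
7&1.44&0.5&0.00059&$-0.0092$&0.7239&$0.0824$&0.6\\
8&1.32&0.4&0.00047&$-0.0143$&0.4883&$-0.0356$&0.4\\
9&1.21&0.3&0.00030&$-0.0055$&0.3325&$-0.1375$&0.2\\
10&1.12&0.18&0.00013&$0.0021$&0.2692&$-0.2284$&0.08\\
11&1.01&0.037&0.00009&$0.0002$&0.2530&$-0.3244$&0.005\\
\bottomrule
\end{tabular}
\caption{Certificates for $R_j>0$. The values $\rho$, $s_0$, and $\kappa$ are exact. The coefficients are accurate to one unit in the last place.}
\label{tab:quartic}
\end{table}

\end{document}
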